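\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts,paralist,hyperref}
\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand\cA{\mathcal{A}}\newcommand\cE{\mathcal{E}}\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}\newcommand\cI{\mathcal{I}}\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}\newcommand\cU{\mathcal{U}}\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}\newcommand\cX{\mathcal{X}}\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}\newcommand{\oh}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
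\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sSpec}{\operatorname{\mathcal{S}pec}}

\begin{document}
\pagestyle{plain}

\title{Testing for Good Moduli Spaces\\
{\tiny Pairs of Points, Non-reductive Groups and Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-compact algebraic stack has a good moduli space once every two of its points have a common neighborhood with one. For a stack of finite type over a field, it is enough to check this inside the closure of each curve. The stabilizers need not be affine, and the diagonal need not be separated.
\end{abstract}
\maketitle

\section{Introduction}

The existence of a good quotient is not a Zariski-local property, because the quotients of two invariant open subsets need not glue. Bia\l ynicki-Birula and \'Swi\k{e}cicka \cite{bbs} found that, for reductive group actions, existence can still be tested on small pieces of a variety, such as neighborhoods of pairs of points. Alper and Easton \cite[Thm.~1.4]{ae} used stacks to treat this two-point criterion for a connected group acting on a scheme, and they expected a stronger version to hold. Since then, Alper, Halpern-Leistner and Heinloth \cite[Thm.~4.1]{ahh} have characterized the existence of a good moduli space for finitely presented stacks with affine stabilizers and separated diagonal. Their theorem covers adequate moduli spaces when the stack is also locally reductive with affine diagonal. For those stacks the two-point criterion can be read off from their conditions, and we regard it as known. The aim of this paper is to remove these hypotheses, and then to shrink the test from open substacks to curves.

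Section \ref{section-pairs} treats pairs of points:

\begin{thm}\label{theorem-pairs}
A quasi-compact algebraic stack admits a good (resp., adequate) moduli space if and only if every two of its closed points lie in an open substack that admits one.

Likewise, let a flat, finitely presented, affine group scheme act on a quasi-compact algebraic space $X$. Then $X$ admits a good quotient that is a scheme if and only if every two points of $X$ lie in an invariant open subspace that admits one.
\end{thm}
\noindent No noetherian hypothesis is made, and the proof is short. Quasi-compactness is necessary, and one point is not enough (Examples \ref{example-one} and \ref{example-qc}). We also prove the constructibility statement \cite[Lem.~6.13]{ae} for all stacks of finite type (Proposition \ref{prop-constructible}).

For a reductive group $G$ in any characteristic, the good quotients of $X$ are the adequate moduli spaces of $[X/G]$, so Theorem \ref{theorem-pairs} also covers quotients that are algebraic spaces. In Section \ref{section-nonreductive} we show that this fails for other groups:

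\begin{thm}\label{theorem-counter}
Let $k$ be algebraically closed of characteristic $\neq 2$, let $G=\GG_a\rtimes\GG_m$, and let $n\geq 1$. There is a normal affine $G$-variety $X$ that has no good quotient in algebraic spaces, although any $n$ points of $X$ lie in an invariant open subvariety that has one.
\end{thm}
\noindent Thus, for non-reductive groups, \cite[Thm.~1.4]{ae} does not hold with good quotients as in \cite[Def.~3.1]{ae}. It should be read as a statement about good moduli spaces, which is what its proof uses.

Theorem \ref{theorem-pairs} assumes that moduli spaces already exist locally. Sections \ref{section-curves}--\ref{section-existence} remove that assumption. A \emph{curve closure} in a stack $\cX$ of finite type over a field $k$ is the closure, with its reduced structure, of the image of a morphism $C\to\cX$, where $C$ is an integral $k$-scheme of finite type and dimension at most one. Our main result is:

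\begin{thm}\label{theorem-curves}
Let $\cX$ be an algebraic stack of finite type over a field. The following are equivalent:
\begin{enumeratei}
\item $\cX$ admits a good moduli space;
\item every curve closure in $\cX$ admits a good moduli space;
\item in every curve closure $\cZ$, any two closed points lie in an open substack of $\cZ$ that admits a good moduli space.
\end{enumeratei}
\end{thm}
\noindent The idea of testing on curves also comes from \cite{bbs}. In \cite[Lem.~6.15]{ae} a curve condition is used to show that certain sets are closed, but it does not produce a moduli space there. An analogue of \cite[Thm.~A]{bbs} is announced without proof in \cite[Rmk.~1.5]{ae}.

The existence theorems of \cite{afsw}, \cite{ahr20} and \cite{ahh} glue \'etale charts of the form $[\Spec A/G]$. Within their range, Theorem \ref{theorem-curves} is what the valuative conditions of \cite{ahh} lead one to expect. Outside it, such charts may not exist, or may not be representable \cite[Exs.~1.5 and 1.7]{ahr20}, so another construction is needed. We replace $\cX$ by a Rees-type stack on which the rational invariants of $\cX$ become regular functions. The moduli space of that stack is a dilatation of an affine scheme, and Artin's theorem on dilatations constructs it. What remains is the quotient of an algebraic space by $\GG_m$, and only there do we use \'etale charts.

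\begin{remark}
We do not prove the analogue of Theorem \ref{theorem-curves} for adequate moduli spaces, nor over bases other than a field. The exactness of push-forward is used throughout its proof.
\end{remark}

\subsection*{Notation}
All algebraic stacks and algebraic spaces are quasi-separated. Stacks are written $\cX,\cY,\dots$, and schemes and algebraic spaces $X,Y,\dots$. Good quotients are as in \cite[Def.~3.1]{ae}. Good and adequate moduli spaces are as in \cite{alper-good} and \cite{alper-adequate}; following \cite{ahr26}, we use their basic properties without assuming that diagonals are separated. Both are universal for maps to algebraic spaces \cite[Thm.~3.12]{ahr26}. For a function $t$ on $\cX$, we write $V(t)$ for its zero locus and $\cX_t$ for the open complement. Other subscripts, such as $\cX_C$ or $\cX_K$, denote base change.

\section{Pairs of points}\label{section-pairs}

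\subsection*{Degenerations}
Let $\cX$ be an algebraic stack over a scheme $S$. A point $\xi:\Spec K\to\cX$ defines a $K$-point of $\cX_K=\cX\times_S\Spec K$, whose closure we denote by $\overline{\xi}$. For a field extension $K'/K$, the map $\cX_{K'}\to\cX_K$ is open and the preimage of $\xi$ is a single point. Hence $\overline{\xi}$ commutes with field extensions, and the following makes sense.

\begin{defn}(cf.\ \cite[Defs.~6.3 and 6.8]{ae})
For a closed subset $Z\subseteq|\cX|$, let $F_{\cX}(Z)$ be the set of points $\xi$ such that $\overline\xi$ meets $Z_K$. An open substack $\cV\subseteq\cX$ is \emph{saturated} if $\overline\xi\subseteq|\cV_K|$ for every point $\xi$ of $\cV$, that is, if its complement $Z$ satisfies $F_{\cX}(Z)=Z$.
\end{defn}

Finite intersections of saturated open substacks are saturated, and saturation is transitive.

\begin{lem}\label{lemma-formal}
Let $Z\subseteq|\cX|$ be closed.
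\begin{enumeratei}
\item If $\cX=\bigcup_i\cU_i$ is an open cover, then $F_{\cX}(Z)=\bigcup_iF_{\cU_i}(Z\cap\cU_i)$.
\item If $F_{\cX}(Z)$ is closed, then its complement is saturated and contains every closed point of $\cX$ outside $Z$.
\end{enumeratei}
\end{lem}

\begin{proof}
If $\overline\xi$ meets $Z_K$ at a point of $(\cU_i)_K$, then $\xi$ lies in $\cU_i$. This gives (i). For (ii), suppose $\overline\xi$ contains a point $\xi'$ lying over $F_{\cX}(Z)$. After enlarging $K$ we may take $\xi'$ to be $K$-rational. Then $\overline{\xi'}\subseteq\overline\xi$ meets $Z_K$, so $\xi\in F_{\cX}(Z)$. Finally, if $\xi$ represents a closed point $x$, then all of $\overline\xi$ lies over $x$.
\end{proof}

Call a surjection $\pi:\cX\to Y$ to an algebraic space over $S$ \emph{separating} if, after every base change, it is closed and sends disjoint closed subsets to disjoint subsets. Good and adequate moduli spaces are separating (\cite[Thm.~4.16]{alper-good}, \cite[Prop.~5.2.9 and Thm.~5.3.1]{alper-adequate}). For a good quotient $X\to Y$, the map $[X/G]\to Y$ is separating by definition.

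\begin{lem}\label{lemma-separating}(cf.\ \cite[Lem.~6.5]{ae})
If $\pi:\cX\to Y$ is separating, then $F_{\cX}(Z)=\pi^{-1}(\pi(Z))$. In particular $F_{\cX}(Z)$ is closed, and the saturated open substacks are the preimages of the open subspaces of $Y$.
\end{lem}

\begin{proof}
Let $y=\pi\circ\xi$. The section $y:\Spec K\to Y_K$ is a closed immersion, since its pull-back to an affine \'etale chart of $Y_K$ is a monomorphism from a finite $K$-scheme. So the fiber $\cX_y$ is closed in $\cX_K$ and contains $\overline\xi$. If $\overline\xi$ meets $Z_K$, then $y\in\pi(Z)$. Conversely, if $y\in\pi(Z)$, then $\overline\xi$ and $Z_y$ are nonempty closed subsets of $\cX_y$. They have the same image in $\Spec K$, so they meet.
\end{proof}

\subsection*{Gluing}
The gluing below follows \cite[Prop.~6.17]{ae}. The point to observe is that closedness of $F_{\cX}(Z)$ needs no constructibility statement.

\begin{proof}[Proof of Theorem \ref{theorem-pairs}]
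Only sufficiency needs proof. Take $S=\Spec\mathbb{Z}$, and in the second statement take $\cX=[X/G]$. By a \emph{quotient} we mean a morphism of the kind under consideration. Quotients are quasi-compact and separating, and being a quotient is Zariski-local on the target. They are unique up to unique isomorphism; for good quotients that are schemes, this is the universal property of \cite[Ch.~0, \S2]{git}.

The space $|\cX|$ is spectral, so every point specializes to a closed point. Hence any two points $x,y$ lie in an open substack $\cU_{xy}$ with a quotient. Let $Z$ be closed and fix $x$. Finitely many $\cU_i=\cU_{xy_i}$ cover $\cX$, and $\cU=\bigcap_i\cU_i$ is a neighborhood of $x$. By Lemmas \ref{lemma-formal}(i) and \ref{lemma-separating}, the set
\[
F_{\cX}(Z)\cap\cU=\bigcup_i\bigl(F_{\cU_i}(Z\cap\cU_i)\cap\cU\bigr)
\]
is closed in $\cU$. Since $x$ was arbitrary, $F_{\cX}(Z)$ is closed.

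Let $x$ be a closed point. By Lemma \ref{lemma-formal}(ii), the complement of $F_{\cX}(|\cX|\setminus|\cU_{xx}|)$ is a saturated neighborhood $\cV_x$ of $x$ contained in $\cU_{xx}$. By Lemma \ref{lemma-separating} it has a quotient $\cV_x\to Y_x$. Shrinking $Y_x$, we may assume that $\cV_x$ is quasi-compact. Finitely many $\cV_x$ cover $\cX$. Each $\cV_x\cap\cV_{x'}$ is saturated, so it is the preimage of a quasi-compact open subspace of $Y_x$, and also of one of $Y_{x'}$. By uniqueness, these subspaces are canonically isomorphic and the isomorphisms satisfy the cocycle condition. The $Y_x$ therefore glue to a quotient of $\cX$.
\end{proof}

\begin{example}\label{example-one}
Let $\GG_m$ act on $\bA^2\setminus 0$ by $\lambda(u,v)=(u,\lambda v)$, over an algebraically closed field $k$, and let $\cX$ be the quotient stack. The open substacks $u\neq0$ and $v\neq 0$ have good moduli spaces, and so does the closure of every $k$-point. But $F_{\cX}(\{v=0\})=\{u\neq0\}$ is not closed, so $\cX$ has none. Thus one point cannot replace two in Theorem \ref{theorem-pairs}, and points cannot replace curves in Theorem \ref{theorem-curves}.
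\end{example}

\begin{example}\label{example-qc}
Choose distinct $a_1,a_2,\ldots\in k$. To $X_0=\Spec k[s^{\pm1},u]$ glue the planes $\Spec k[s,v_n]$ along $s\neq0$, by $u=a_n+sv_n$. Let $\GG_m$ act on the resulting scheme $X$ with weights $1,0,-1$ on $s,u,v_n$. The function $u$ is a good quotient on every finite union of the planes. The set $Z$ of their origins is closed, but $F(Z)$ meets $X_0$ in $\bigcup_n\{u=a_n\}$, which is not closed. So quasi-compactness cannot be dropped from Theorem \ref{theorem-pairs}.
\end{example}

\subsection*{Constructibility}
The next statement is needed in Section \ref{section-existence}. It can also be deduced from Zhang's flat families of point closures \cite[Lem.~2.1]{zhang}.

\begin{prop}\label{prop-constructible}
Let $\cX$ be of finite type over a noetherian scheme $S$. Then $F_{\cX}(Z)$ is constructible for every closed $Z$. So is the set of points $\xi$ that are closed in $\cX_K$.
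\end{prop}

\begin{proof}
Let $U\to\cX$ be a smooth presentation of finite type. The image $O$ of $U\times_{\cX}U$ in $U\times_SU$ is constructible. Let $\overline O$ be the union of the closures of the fibers of $p_1:O\to U$, each taken in the corresponding fiber of $U\times_SU$. The fiber $\overline O_u$ is the preimage of $\overline{u}\subseteq|\cX_{k(u)}|$, because smooth maps are open. Over a dense open subset of any integral closed subscheme of $U$, the set $\overline O$ agrees with the closure of the generic fiber of $O$ \cite[IV.9.5.1 and 9.5.3]{ega}. By noetherian induction $\overline O$ is constructible. The two sets in question pull back to $p_1(\overline O\cap p_2^{-1}Z)$ and $U\setminus p_1(\overline O\setminus O)$, so Chevalley's theorem applies.
\end{proof}

\section{Non-reductive groups}\label{section-nonreductive}

The gluing above used uniqueness of quotients. For non-reductive groups, uniqueness fails among algebraic spaces because of bug-eyed covers (see \cite{kollar}). We arrange two incompatible choices at the two ends of a chain of lines.

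\begin{proof}[Proof of Theorem \ref{theorem-counter}]
Take lines $L_i=V(\ell_i)$ in general position in $\bA^2$, for $0\leq i\leq n+1$. Let $B\subseteq\bA^2$ be an affine open subset containing the points $a_i=L_i\cap L_{i+1}$, for $0\leq i\leq n$, and no other intersection point. Put $f=\ell_0\cdots\ell_n$ and $h=\ell_1\cdots\ell_{n+1}$. Let $U\to B$ be the normal double cover $z^2=f$, with involution $\sigma$, and let
\[
W=\{hr=s^2-1\}\subseteq U\times\bA^2.
\]
The group $H=\GG_a\rtimes\mu_2\subseteq G$ acts on $W$ over $B$. An element $\lambda\in\GG_a$ sends $(z,s,r)$ to $(z,s+\lambda h,r+2\lambda s+\lambda^2h)$, and $-1\in\mu_2$ sends it to $(-z,-s,r)$.

The complement of $\{h=0,\ s=-1\}$ in $W$ is a trivial $\GG_a$-torsor over $U$, with coordinate $(s-1)/h=r/(s+1)$. The same holds for its translate by $-1$. So $W/\GG_a$ consists of two copies of $U$ glued along $U_h$. It follows that $\cX=[W/H]$ is the quotient of $U$ by the \'etale groupoid $U\sqcup U_h\rightrightarrows U$ formed by the identity and $\sigma|_{U_h}$. Put $X=G\times^HW=(\GG_m\times W)/\mu_2$. This is a normal affine variety with $[X/G]=\cX$.

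We claim that the part of $X$ over $B\setminus\{a_i\}$ has a good quotient. This base is the union of
\[
B'=B\setminus(L_{i+1}\cup\dots\cup L_{n+1})\quad\text{and}\quad B''=B\setminus(L_0\cup\dots\cup L_i).
\]
Over $B'$ we have $V(h)\subseteq V(f)$. So $\cX_{B'}\to B'$ is a universal homeomorphism under which $\oh$ pushes forward to $\oh$, and the affine morphism $X_{B'}\to B'$ is a good quotient. Over $B''$ we have $V(f)\subseteq V(h)$. So $\cX_{B''}$ is an algebraic space, and the torsor $X_{B''}\to\cX_{B''}$ is a good quotient. Both quotients restrict to $B'\cap B''$ over the overlap, so they glue. Any $n$ points of $X$ miss the fiber over one of the $n+1$ points $a_i$, which proves the second assertion.

Suppose now that $X$ has a good quotient $\cX\to Y$. It is injective on $k$-points, since these are all closed in $\cX$. Let $q:U\to Y$ be the composite. Identify the fixed locus $\Delta$ of $\sigma$ with the chain $(L_0\cup\dots\cup L_n)\cap B$. Let $\Delta'\subseteq\Delta$ be the open set of points near which $q\sigma=q$. It contains the generic point of $L_0$, where $h\neq0$.

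Let $u\in\Delta$ be a closed point that is a specialization of some $\eta\in\Delta'$. Lift $q$ to a map $\tilde q$ from the henselization $\tilde U$ of $U$ at $u$ to an affine \'etale chart $Y_1$ of $Y$. The maps $\tilde q$ and $\tilde q\sigma$ agree on the preimage of $\Delta$, and their composites to $Y$ agree near a point over $\eta$. As $Y_1\to Y$ is unramified, they agree near that point. As $\tilde U$ is integral and $Y_1$ is separated, they agree everywhere. Hence $u\in\Delta'$.

Moving along the chain, we find $a_n\in\Delta'$. Then $q(u)=q(\sigma u)$ for a general point $u$ over $L_{n+1}$. But $u\neq\sigma u$ and $h(u)=0$, so $u$ and $\sigma u$ are distinct points of $\cX$. This is a contradiction.
\end{proof}

\section{Good moduli spaces along curves}\label{section-curves}

Until the last paragraph of Section \ref{section-existence}, $k$ is algebraically closed. Stacks and algebraic spaces are of finite type over $k$ unless they arise by an indicated base change. We say that $\cX$ is \emph{good along curves} if every curve closure in $\cX$ has a good moduli space.

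\subsection*{Basic properties}
We use the following freely.

\begin{prop}\label{prop-basic}
{\rm(\cite[\S4]{alper-good}, \cite[Prop.~3.16]{ae}, \cite[Thm.~3.14]{ahr26})}
Let $\pi:\cX\to Y$ be a good moduli space.
\begin{enumeratei}
\item $Y$ is of finite type, $\pi_*$ preserves coherence, and each fiber over a $k$-point has a unique closed point. If $\cX$ is flat over some base, then so is $Y$.
\item Being a good moduli space is stable under base change and is fpqc-local on $Y$. For quasi-coherent sheaves, $\pi_*(\cF\otimes\pi^*M)=\pi_*\cF\otimes M$.
\item Every stack affine over $\cX$ has a good moduli space. For a closed substack, this is its scheme-theoretic image in $Y$.
\item {\rm(Luna's fundamental lemma)} Let $f:\cW\to\cX$ be \'etale, representable and separated, and let $\cW\to W$ be a good moduli space. Suppose that $w$ and $f(w)$ are closed and that $f$ is an isomorphism on stabilizers at $w$. Then over a neighborhood of the image of $w$ in $W$, the map $W\to Y$ is \'etale and $\cW=\cX\times_YW$.
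\end{enumeratei}
\end{prop}

By (iii), a stack affine over one that is good along curves is again good along curves. We record two more elementary facts. First, a morphism from $\cX$ to an affine scheme is cohomologically affine if and only if $H^1(\cX,\cF)=\operatorname{Ext}^1(\oh_{\cX},\cF)$ vanishes for all coherent $\cF$. Second, a morphism of algebraic spaces that is an isomorphism over every Artinian closed subspace is an isomorphism, since it is \'etale and bijective on $k$-points.

The next lemma is a variant of the infinitesimal construction in \cite{alper-local}.

\begin{lem}\label{lemma-nilpotent}
If $\cX_{\mathrm{red}}$ has a good moduli space, then so does $\cX$.
\end{lem}

\begin{proof}
By induction we may assume that a closed substack $\cX_0$, with square-zero ideal $\cI$, has a good moduli space $\pi:\cX_0\to Y_0$. For an affine \'etale $V\to Y_0$, the stack $\cX_0\times_{Y_0}V$ lifts uniquely to a stack $\cX^V$ that is representable and \'etale over $\cX$. The sequences $0\to\cI\cF\to\cF\to\cF/\cI\cF\to0$ show that $H^1(\cX^V,\cF)=0$ for all coherent $\cF$. So $V\mapsto\Gamma(\cX^V,\oh)$ is a sheaf of rings that is a square-zero extension of $\oh_{Y_0}$ by $\pi_*\cI$. It defines a first-order thickening $Y$ of $Y_0$. The maps $\cX^V\to\Spec\Gamma(\cX^V,\oh)$ glue to a good moduli space $\cX\to Y$.
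\end{proof}

\begin{lem}\label{lemma-relative}
Let $q:\cX'\to\cX$ be a morphism whose base change to a smooth presentation of $\cX$ is a good moduli space. Then $\cX'$ has a good moduli space if and only if $\cX$ does, and $\cX'$ is good along curves if and only if $\cX$ is.
\end{lem}

\begin{proof}
If $\cX\to Y$ is a good moduli space, so is its composite with $q$. Conversely, let $\psi:\cX'\to Y$ be one. By universality on a presentation and descent, $\psi=\phi\circ q$ for some $\phi:\cX\to Y$. The functor $\phi_*=\phi_*q_*q^*=\psi_*q^*$ is right exact and sends $\oh_{\cX}$ to $\oh_Y$, so $\phi$ is a good moduli space.

The map from a closed substack of $\cX'$ to its scheme-theoretic image satisfies the same hypothesis as $q$. The images of the curve closures in $\cX'$ are exactly the curve closures in $\cX$, because $q$ is closed, surjective and of finite type. So the second statement follows from the first.
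\end{proof}

\subsection*{Recognizing a good moduli space}
We need a theorem on formal functions that does not rely on a local quotient presentation. It will come from a comparison of ranks, which starts with the following lemma. A coherent sheaf on an integral stack is \emph{torsion-free} if no nonzero subsheaf is supported on a proper closed substack.

\begin{lem}\label{lemma-generic}
Let $\cZ\to Y'$ be a dominant morphism from an integral stack to an integral affine scheme with function field $K$. Suppose that either
\begin{enumerate}[\upshape (a)]
\item it is a good moduli space over a dense open subset of $Y'$; or
\item a nonempty open substack of $\cZ$ is a gerbe over an open subset of $Y'$.
\end{enumerate}
Let $\cE$ be a torsion-free coherent sheaf on $\cZ$. Then, for all $k$-points $c$ in a dense open subset of $Y'$,
\[
\dim_kH^0(\cZ_c,\cE_c)\leq\dim_KH^0(\cZ_K,\cE_K).
\]
\end{lem}

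\begin{proof}
Case (a) follows from Proposition \ref{prop-basic}(i) and (ii). In case (b), choose a flat quasi-finite map $T\to Y'$ from an integral affine scheme over which the gerbe has a section $s$. It suffices to prove the inequality for $\cZ_T\to T$. A section of a gerbe is faithfully flat, so $\cE_T\to s_*s^*\cE_T$ is injective. Choose smooth surjections $U\to\cZ_T$ and $V\to U\times_{\cZ_T,s}T$ from affine schemes, and put
\[
M=\Gamma(T,s^*\cE_T),\qquad N=\Gamma(U,\cE_T),\qquad Q=\Gamma(V,\cE_T).
\]
Both $M$ and $N$ inject into $Q$. An element of $M\cap N$ descends from $U$ to $\cZ_T$: its two pull-backs to $U\times_{\cZ_T}U$ agree after base change along $s$, and therefore agree. Hence $H^0(\cZ_T,\cE_T)=\ker(M\to Q/N)$.

We use the generic freeness lemma of Hochster and Roberts \cite[Lem.~8.1]{hr}. It says that, for finite type algebras $\oh(T)\to\oh(U)\to\oh(V)$, the quotient of a finite $\oh(V)$-module by the sum of a finite $\oh(U)$-submodule and a finite $\oh(T)$-submodule is generically free over $\oh(T)$. After shrinking $T$, the modules $Q/N$, $Q/(M+N)$ and $(M+N)/N$ are thus free. Then $N_c\to Q_c$ is injective for every $c\in T(k)$, and the kernel of $M\to Q/N$ commutes with base change. So $H^0(\cZ_c,\cE_c)$ injects into $\ker(M_c\to(Q/N)_c)$, whose dimension is the rank of $H^0(\cZ_T,\cE_T)$.
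\end{proof}

\begin{prop}\label{prop-recognize}
Let $\pi:\cX\to Y$ be a morphism to an algebraic space. Suppose that:
\begin{enumeratei}
\item $\cX_C\to C$ is a good moduli space for every closed subspace $C\subseteq Y$ that is Artinian or an integral curve; and
\item for every integral closed $\cZ\subseteq\cX$, with scheme-theoretic image $Y'$, the map $\cZ\to Y'$ satisfies {\rm(a)} or {\rm(b)} of Lemma \ref{lemma-generic}.
\end{enumeratei}
Then $\pi$ is a good moduli space.
\end{prop}

\begin{proof}
The hypotheses are stable under \'etale base change, so we may assume that $Y$ is affine.

\emph{Step 1: $\pi$ is universally closed.} Let $T\to Y$ be of finite type. The image of a closed substack of $\cX_T$ is constructible, and by (i) it meets every integral curve of $T$ in a closed set. It is therefore closed. Over any noetherian affine $Y$-scheme, a closed substack is pulled back from a $Y$-scheme of finite type, so its image is closed too.

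\emph{Step 2: formal functions.} Let $\cZ\subseteq\cX$ be an integral closed substack with image $Y'=\Spec A$, and let $\cE$ be a torsion-free coherent sheaf on $\cZ$. Let $\fm\subset A$ be a maximal ideal and $\hat A$ the completion at $\fm$. Put
\[
H=H^0(\cZ,\cE)\otimes_A\hat A=H^0(\cZ_{\hat A},\cE),\qquad
\hat H=\varprojlim_nH^0(\cZ,\cE/\fm^n\cE).
\]
We claim that $H\to\hat H$ is bijective. This is clear if $\dim A=0$, so assume $\dim A>0$. We first note:
\begin{itemize}
\item[$(*)$] a section of a coherent sheaf on $\cZ_{\hat A}$ that vanishes modulo every $\fm^n$ is zero.
\end{itemize}
Indeed, its support misses the closed fiber by Krull's theorem, and has closed image by Step 1. In particular $H\to\hat H$ is injective.

By (i), $H^0$ is exact on coherent sheaves killed by a power of $\fm$, and it takes finite-dimensional values on them. Hence $\hat H$ is a finite $\hat A$-module with $\hat H/\fm^n\hat H=H^0(\cE/\fm^n\cE)$. If $\fa\subset\fm$ is the ideal of an integral curve $C$, then (i) also shows that $\hat H/\fa\hat H$ is the completion of the finite $\oh_C$-module $H^0(\cE/\fa\cE)$. The generic rank of this module is $\dim H^0(\cZ_c,\cE_c)$ for general $c\in C$.

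Let $h=\dim_KH^0(\cZ_K,\cE_K)$, where $K$ is the fraction field of $A$. The ring $\hat A$ is reduced, and $H$ has rank $h$ at each of its minimal primes $\fq$. Such a $\fq$ corresponds to a point over $\fm$ in the normalization of $Y'$. Taking a curve through that point, we obtain a curve $C$ as above that has a formal branch in $V(\fq)$ and meets the open set of Lemma \ref{lemma-generic}. By semicontinuity, $\hat H$ has rank at most $h$ at $\fq$. So $\hat H/H$ is killed by a nonzerodivisor $b\in\hat A$.

Let $U\to\cZ$ be an affine smooth presentation. Since $\Gamma(U,\cE)$ is torsion-free over $A$, the element $b$ is a nonzerodivisor on $\Gamma(U,\cE)\otimes_A\hat A$. It is then one on the $\fm$-adic completion of this module, which contains $\hat H$. Given $\sigma\in\hat H$, put $\tau=b\sigma\in H$. By $(*)$, the image of $\tau$ in $\cE_{\hat A}/b\cE_{\hat A}$ is zero. So $\tau=b\tau'$ with $\tau'\in H$, and $\sigma=\tau'$. This proves the claim.

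\emph{Step 3: exactness.} Every coherent sheaf on $\cX$ has a finite filtration whose quotients are torsion-free sheaves on integral closed substacks. So it suffices to show that $H^1(\cZ,\cF)=0$ for $\cF$ torsion-free on an integral $\cZ$. In an extension $0\to\cF\to\cE\to\oh_{\cZ}\to0$ on $\cZ$, the sheaf $\cE$ is torsion-free. For every $\fm$, the map $H^0(\cE/\fm\cE)\to H^0(\oh_{\cZ}/\fm\oh_{\cZ})$ is surjective by (i). By Step 2 and Nakayama's lemma, $H^0(\cE)\to H^0(\oh_{\cZ})$ is surjective after tensoring with each $\hat A$. It is therefore surjective, and the extension splits.

Thus $\pi$ is cohomologically affine, and $\sSpec_Y\pi_*\oh_{\cX}$ is a good moduli space of $\cX$. Its map to $Y$ is an isomorphism over every Artinian closed subscheme by (i), and hence is an isomorphism.
\end{proof}

\subsection*{Families of orbit closures}

\begin{defn}
A morphism $\cX\to P$ to a scheme is an \emph{orbit family} if it is flat with geometrically reduced fibers, and there is an open substack $\cX^\circ\subseteq\cX$ that is a gerbe over $P$ and is dense in every fiber. The reduced complement of $\cX^\circ$ is the \emph{boundary}.
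\end{defn}

If $C\subseteq P$ is a closed point or an integral curve, then $\cX_C$ is reduced and contains a dense gerbe over $C$. It is therefore a curve closure.

\begin{prop}\label{prop-orbit}
Let $\cX\to P$ be an orbit family. If $\cX$ is good along curves and the boundary has a good moduli space, then $\cX\to P$ is a good moduli space.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition \ref{prop-recognize}. For $c\in P(k)$, the good moduli space of $\cX_c$ is reduced with a dense $k$-point, so it is $\Spec k$. For $C$ Artinian, $\cX_C$ has a good moduli space by Lemma \ref{lemma-nilpotent}. This space is flat over $C$ with fibers $\Spec k$, so it equals $C$. For $C$ an integral curve, $\cX_C$ has a good moduli space, whose map to $C$ is an isomorphism over every Artinian closed subscheme. This proves (i).

An integral closed substack $\cZ$ that meets $\cX^\circ$ satisfies (b). Otherwise $\cZ$ lies in the boundary and has a good moduli space $Z$. The fiber of $Z$ over $c\in P(k)$ is the good moduli space of a closed substack of $\cX_c$, so it is empty or $\Spec k$. Then $Z\to P$ is a monomorphism, hence birational onto its scheme-theoretic image, and (a) holds.
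\end{proof}

\section{Gluing along a function}\label{section-gluing}

This section contains the main construction.

\begin{prop}\label{prop-glue}
Let $\cX$ be good along curves. Let $\cX\to\Spec A$ be a morphism, with $A$ of finite type over $k$, and let $t\in A$. Suppose that:
\begin{enumeratei}
\item $\cX_t\to\Spec A_t$ is both an orbit family and a good moduli space; and
\item $V(t)\subseteq\cX$ has a good moduli space.
\end{enumeratei}
Then $\cX$ has a good moduli space.
\end{prop}

\subsection*{Dilatations}
Let $T=\Spec A$ be noetherian and let $t\in A$. Consider algebraic spaces $Y_n$ locally of finite type over $A/t^{n+1}$, with $Y_n=Y_{n+1}\otimes_AA/t^{n+1}$. A compatible system of affine \'etale charts $\Spec B_n\to Y_n$ gives a ring $\varprojlim B_n=A[x_1,\dots,x_r]^\wedge/J$, where the completion is $t$-adic. The system $(Y_n)$ is \emph{rig-\'etale} if, for all such charts, the Jacobian map
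\begin{equation}\label{equation-jacobian}
J/J^2\longrightarrow\bigoplus_{i=1}^r\bigl(\varprojlim B_n\bigr)\,dx_i
\end{equation}
becomes an isomorphism after inverting $t$. We use Artin's theorem on dilatations \cite{artin} in the following form. In it the algebraic spaces are not required to be quasi-separated.

\begin{thm}{\rm(\cite[Tag 0ARB]{stacks})}\label{theorem-artin}
Completion along $t=0$ is an equivalence from the category of algebraic spaces locally of finite type over $T$ that are isomorphic to $T$ over $T_t$, to the category of rig-\'etale systems.
\end{thm}

In the situation of Proposition \ref{prop-glue}, each $\cX_n=V(t^{n+1})$ has a good moduli space $Y_n$ by Lemma \ref{lemma-nilpotent}. By base change, $Y_n=Y_{n+1}\otimes_AA/t^{n+1}$.

\begin{lem}\label{lemma-rig}
The system $(Y_n)$ is rig-\'etale.
\end{lem}

\begin{proof}
Every maximal ideal of $\varprojlim B_n$ contains $t$, so it lies over a point $y\in Y_0(k)$. It suffices to check \eqref{equation-jacobian} after completing at this ideal. Let $(B,\fm)$ be the completion, and let $\Lambda$ be the completion of $A$ at the image of $y$. After translating the $x_i$, we have $B=\Lambda[[x_1,\dots,x_r]]/J$. The punctured spectrum of $B$ is Jacobson. So it suffices to show that $J/J^2\to B^r$ is an isomorphism at each prime $\fq$ with $t\notin\fq$ and $\dim B/\fq=1$. Let $\fp$ be the preimage of $\fq$ in $\Lambda$. Both $\Lambda/\fp$ and $B/\fq$ are finite over $k[[t]]$.

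Choose an affine smooth presentation $U\to\cX$, and a point $u\in U(k)$ over the closed point $x$ of the fiber of $\cX_0\to Y_0$ at $y$. Put $R=\hat\oh_{U,u}$. The maps $\cX_n\to Y_n$ induce a local homomorphism $B\to R$.

\emph{Step 1: $M\to M\otimes_BR$ is injective for every finite $B$-module $M$.} By Krull's theorem we may assume $\fm^nM=0$. The preimage of $\Spec B/\fm^n$ in $\cX_n$ has good moduli space $\Spec B/\fm^n$ and unique closed point $x$. So $M$ is the module of global sections of its pull-back to this stack. A section with zero image in $M\otimes_BR$ has closed support that misses $x$, and is thus zero.

\emph{Step 2: $B_t$ is flat over $\Lambda$.} The ring $R$ is a completed local ring of $U\times_A\Spec\Lambda$, so $R_t$ is flat over $\Lambda$. For an ideal $\fa\subseteq\Lambda$, the module $\fa\otimes_\Lambda B_t$ injects into $\fa\otimes_\Lambda R_t$ by Step 1, and hence into $R_t$. So it injects into $B_t$.

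\emph{Step 3: $B_\fq/\fp B_\fq$ is a finite separable field extension of $\kappa(\fp)$.} Let $L/\kappa(\fp)$ be a finite extension, and let $V$ be the integral closure of $\Lambda/\fp$ in $L$. It is a complete discrete valuation ring, finite over $\Lambda$, with residue field $k$. By Step 1, $B_V=B\otimes_\Lambda V$ injects into $R_V=R\otimes_\Lambda V$, which is the completed local ring of $U_V$ at $u$. The scheme $U_L$ is reduced, so $R_V[1/t]$ is reduced by excellence. Hence $B_V[1/t]$ is reduced.

We show that every $b\in B_V$ is algebraic over $L$. Let $\fr$ be a minimal prime of $R_V$ with $t\notin\fr$. It lies over a generic point of $U_L$, and so over the gerbe $\cX^\circ$. Choose a prime $\fn\supseteq\fr$ with $t\notin\fn$ and $\dim R_V/\fn=1$ that also lies over $\cX^\circ$. Let $V'$ be the normalization of $R_V/\fn$, which is finite over $V$, and let $\varphi:R_V\to V'$ be the natural map. Write $\fn'$ for the kernel of the induced map $R_{V'}\to V'$.

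The map $\varphi$ gives a section $\xi:\Spec V'\to\cX_{V'}$ that generically lands in the gerbe. Thus $\xi$ is flat away from $t=0$. The algebraic space $U_{V'}\times_{\cX_{V'},\xi}\Spec V'$ has a tautological $V'$-point. Let $R'$ be its completed local ring at the closed point of this section. Then $R_{V'}\to R'$ is flat after inverting $t$, and the prime $\ker(R'\to V')$ lies over $\fn'$. The two maps $\Spec R'\to\cX$, through $U$ and through $\xi$, are isomorphic. So they induce the same map $B\to R'$, and $b-\varphi(b)$ maps to zero in $R'$. By faithful flatness, $b=\varphi(b)$ in $(R_{V'})_{\fn'}$. If $g$ is the minimal polynomial of $\varphi(b)$ over $L$, it follows that $g(b)=0$ in $(R_V)_\fn$, and so $g(b)\in\fr R_V[1/t]$. Taking the product of these polynomials over all $\fr$, we obtain a nonzero polynomial that kills $b$.

Therefore $B\otimes_\Lambda L$ is reduced and zero-dimensional for every finite $L/\kappa(\fp)$. So $B_\fq/\fp B_\fq$ equals $\kappa(\fq)$, and this finite extension of $\kappa(\fp)$ is separable.

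\emph{Step 4.} Let $O$ be the localization of $\Lambda[[x_1,\dots,x_r]]$ at the preimage of $\fq$. If $V$ is the normalization of $\Lambda/\fp$, then $O/\fp O$ is the localization of $V[[x_1,\dots,x_r]]$ at a prime of height $r$. It is thus regular of dimension $r$. By Steps 2 and 3, $JO/\fp JO$ is its maximal ideal. Hence $JO$ is generated by $r$ elements. By Step 3 there is no nonzero $\Lambda$-derivation $B\to\kappa(\fq)$, so $(J/J^2)_\fq\to B_\fq^r$ is surjective. A surjection from a module with $r$ generators onto a free module of rank $r$ is an isomorphism.
\end{proof}

\subsection*{The moduli space}

\begin{proof}[Proof of Proposition \ref{prop-glue}]
By Lemma \ref{lemma-rig} and Theorem \ref{theorem-artin}, there is an algebraic space $Y$, locally of finite type over $A$, with $Y_t=\Spec A_t$ and $Y\otimes_AA/t^{n+1}=Y_n$. It is quasi-compact and quasi-separated, since both conditions can be checked separately over $t\neq0$ and $t=0$.

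Let $U\to\cX$ be a morphism from an affine scheme of finite type. The maps $\cX_n\to Y_n$ give a formal section of $Y\times_AU\to U$. By the full faithfulness in Theorem \ref{theorem-artin}, applied over $U$, it comes from a unique section. By uniqueness these sections are compatible as $U$ varies. They define $\pi:\cX\to Y$, restricting to the given good moduli spaces over $Y_t$ and over each $Y_n$.

We check the hypotheses of Proposition \ref{prop-recognize}. An integral closed substack either lies in $\cX_0$ or meets $\cX_t$, and in both cases it satisfies (a). Hypothesis (i) is clear when $C$ is Artinian or lies in $Y_0$.

Let $C\subseteq Y$ be an integral curve that meets $Y_t$. Let $\cN\subseteq\oh_{\cX_C}$ be the ideal of $t$-power torsion, and let $\cZ\subseteq\cX_C$ be the closed substack it defines. Then $\cZ$ is the scheme-theoretic closure of $\cX_{C_t}$, so it is a curve closure. Let $Z\to C$ be the induced map from its good moduli space; it is an isomorphism over $C_t$. For large $n$ we have $t^n\cN=0$ and $\cN\cap t^n\oh_{\cX_C}=0$. So the sequence $0\to\cN\to\oh_{\cX_C}/t^n\to\oh_{\cZ}/t^n\to0$ is exact. It lives on $\cX_n$, so pushing forward gives exact sequences
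\[
0\to\pi_*\cN\to\oh_C/t^n\to\oh_Z/t^n\to0,
\]
compatible in $n$. Thus the torsion module $\pi_*\cN$ embeds in the $t$-adic completion of $\oh_C$, which has no $t$-torsion. Hence $\pi_*\cN=0$, and $Z\to C$ is an isomorphism over every Artinian closed subspace. So $Z=C$ and $\pi_*\oh_{\cX_C}=\oh_C$.

Finally, work over an affine \'etale chart of $C$. A coherent sheaf $\cF$ is an extension of $\cF/\cN\cF$, which lives on $\cZ$, by $\cN\cF$, which lives on $\cX_n$. Both have vanishing $H^1$, and so does $\cF$. Therefore $\cX_C\to C$ is a good moduli space.
\end{proof}

\section{Existence of good moduli spaces}\label{section-existence}

\subsection*{Actions of $\GG_m$}
We first settle the case to which everything will be reduced. The gluing of charts in its proof is that of \cite[\S4]{afsw}; we give the details because the diagonal need not be affine.

\begin{prop}\label{prop-torus}
Let $\GG_m$ act on an algebraic space $Y$. If $\cY=[Y/\GG_m]$ is good along curves, then it has a good moduli space.
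\end{prop}

\begin{proof}
Let $x$ be a closed point of $\cY$. By the \'etale form of Sumihiro's theorem \cite[Thm.~4.1]{ahr20}, there is an equivariant \'etale map $\Spec B\to Y$ that preserves the stabilizer at a point $w$ over $x$. The induced map $f:\cW=[\Spec B/\GG_m]\to\cY$ is \'etale, representable and separated. The point $w$ is closed, because $f^{-1}(x)$ is closed and discrete. Let $\rho:\cW\to W=\Spec B^{\GG_m}$ be the good moduli space.

Let $\Sigma$ be the set of closed points $w'$ of $\cW$ such that either $f(w')$ is not closed or $f$ is not an isomorphism on stabilizers at $w'$. The map $I_{\cW}\to f^*I_{\cY}$ of inertia stacks is an open immersion. Together with Proposition \ref{prop-constructible}, this shows that $\Sigma$ is the set of $k$-points of a constructible set.

Suppose that $\rho(w)$ lies in the closure of $\rho(\Sigma)$. It does not lie in $\rho(\Sigma)$, so there is an integral curve $C\to\cW$ with $k$-points in $\Sigma$ such that $\rho(w)$ is in the closure of $\rho(C)$. Let $\cZ\subseteq\cY$ be the closure of $f(C)$. The closed set $\rho(f^{-1}\cZ)$ contains $\rho(w)$, so $w\in f^{-1}\cZ$. Both $\cZ$ and $f^{-1}\cZ$ have good moduli spaces. By Luna's lemma at $w$, the general point of $C$ is not in $\Sigma$, a contradiction.

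We may therefore shrink $W$ so that $\Sigma$ is empty. Taking a finite disjoint union, we obtain a surjection $f:\cW\to\cY$ as above that preserves closed points and their stabilizers.

Put $\cR=\cW\times_{\cY}\cW$. Let $r$ be a closed point of $\cR$, and let $\cZ$ be the closure of its image in $\cY$. The good moduli space of $\cZ$ is $\Spec k$. By Luna's lemma, $f^{-1}\cZ$ is a disjoint union of copies of $\cZ$, and then so is the preimage of $\cZ$ in $\cR$. Hence both projections $p_i:\cR\to\cW$ preserve closed points and their stabilizers.

By Zariski's main theorem \cite[Thm.~16.5]{lmb}, $p_1$ factors as an open immersion into a stack $\cR'$ finite over $\cW$, and $\cR'$ has a good moduli space. The closed points of $\cR$ lie over closed points of $\cW$, so they are closed in $\cR'$. Thus any closed fiber of the moduli map of $\cR'$ that meets $\cR$ has its closed point in $\cR$, and so lies in $\cR$. It follows that $\cR$ is saturated and has a good moduli space $R$.

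By Luna's lemma, both maps $R\to W$ are \'etale and $\cR=\cW\times_WR$ for each of them. By universality, $R\rightrightarrows W$ is an \'etale groupoid. If a $k$-point of $R$ has equal source and target, then the closed point of $\cR$ above it lies over a pair $(w',w')$ with $w'$ closed. As $f$ preserves the stabilizer of $w'$, the only point of $\cR$ over $(w',w')$ is the diagonal one. So the groupoid is an equivalence relation. The resulting map $\cY\to W/R$ pulls back to $\rho$ over $W$, and is therefore a good moduli space.
\end{proof}

\subsection*{The general case}
We restate the main result.

\medskip
\noindent{\bf Theorem \ref{theorem-curves}.} {\em Let $\cX$ be an algebraic stack of finite type over a field. The following are equivalent:
\begin{enumeratei}
\item $\cX$ admits a good moduli space;
\item every curve closure in $\cX$ admits a good moduli space;
\item in every curve closure $\cZ$, any two closed points lie in an open substack of $\cZ$ that admits a good moduli space.
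\end{enumeratei}}

\begin{proof}
Closed substacks inherit good moduli spaces, so (i) implies (iii). By Theorem \ref{theorem-pairs}, (iii) implies (ii). Assume (ii), and suppose first that $k$ is algebraically closed. By noetherian induction we may assume that every proper closed substack of $\cX$ has a good moduli space. By Lemma \ref{lemma-nilpotent} we may assume that $\cX$ is reduced and nonempty.

\emph{Step 1: a family of orbit closures.} Some dense open substack $j:\cX^\circ\hookrightarrow\cX$ is a gerbe over an algebraic space $P$ \cite[Tag 06RC]{stacks}. After shrinking, $P$ is a reduced affine scheme. Let $\Gamma\subseteq\cX\times P$ be the scheme-theoretic closure of the graph of $\cX^\circ\to P$. It is affine over $\cX$, and the preimage of $\cX^\circ$ in it is $\cX^\circ$.

The generic fibers of $\Gamma\to P$ contain schematically dense gerbes, so they are geometrically reduced. Apply generic flatness and \cite[IV.9.5.3 and 9.7.7]{ega} to a presentation of $\Gamma$. After shrinking $P$ again, and $\cX^\circ$ and $\Gamma$ with it, $\Gamma\to P$ is an orbit family. Its boundary is affine over the proper closed substack $\cX\setminus\cX^\circ$, and so has a good moduli space. By Proposition \ref{prop-orbit}, $\Gamma\to P$ is a good moduli space.

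\emph{Step 2: making the invariants regular.} Let $g_1,\dots,g_m$ generate the $k$-algebra $\oh(P)$. Then $\Gamma=\sSpec_{\cX}\oh_{\cX}[g_1,\dots,g_m]$, the algebra being formed inside $j_*\oh_{\cX^\circ}$. Let $\cI$ be a power of the ideal of $\cX\setminus\cX^\circ$, high enough that $g_i\cI\subseteq\oh_{\cX}$ for all $i$. With $t$ a variable of degree one, put
\[
\cA=\oh_{\cX}[\,t,\ g_1t,\dots,g_mt,\ \cI t^{-1}]\subseteq j_*\oh_{\cX^\circ}[t^{\pm1}],\qquad
A=k[t,g_1t,\dots,g_mt].
\]
Here $A$ is a subring of $\oh(P)[t^{\pm1}]$. The stack $\cX'=\sSpec_{\cX}\cA$ is affine and of finite type over $\cX$, so it is good along curves. It maps to $\Spec A$, and over $t\neq0$ this map is $\Gamma\times\GG_m\to P\times\GG_m$. Since $\cI\cA\subseteq t\cA$, the substack $V(t)\subseteq\cX'$ is affine over the proper closed substack $V(\cI)\subset\cX$. It therefore has a good moduli space. By Proposition \ref{prop-glue}, there is a good moduli space $\cX'\to Y'$.

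\emph{Step 3: dividing by $\GG_m$.} The grading of $\cA$ defines an action of $\GG_m$ on $\cX'$ over $\cX$. By base change and universality, it descends to $Y'$. Consider the morphisms
\[
\cX\longleftarrow[\cX'/\GG_m]\longrightarrow[Y'/\GG_m].
\]
The right one satisfies the hypothesis of Lemma \ref{lemma-relative} by construction. So does the left one, because $g_i\cI\subseteq\oh_{\cX}$ forces the degree zero part of $\cA$ to be $\oh_{\cX}$. By that lemma, $[Y'/\GG_m]$ is good along curves. It has a good moduli space by Proposition \ref{prop-torus}. By Lemma \ref{lemma-relative} again, so does $\cX$.

Finally, let $k$ be arbitrary. A curve in $\cX_{\bar k}$ is defined over a finite extension of $k$. Its closure is thus a closed substack of $\cZ_{\bar k}$ for some curve closure $\cZ\subseteq\cX$, and so has a good moduli space. By the case just proved, $\cX_{\bar k}$ has a good moduli space. Being of finite type, it is defined over a finite extension $k'/k$, where it is a good moduli space of $\cX_{k'}$ by descent. Uniqueness over $k'\otimes_kk'$ equips it with a descent datum, which is effective for algebraic spaces. The descended morphism is a good moduli space of $\cX$.
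\end{proof}

\end{document}
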